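\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that solidarity achieves stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When every coalition divides its endowment by a sharing rule, agents can compare coalitions by what they would be paid. Alcalde-Unzu, Gallo, Inarra and Moreno-Ternero showed that, if the rule satisfies solidarity, the resulting preferences are non-circular and thus admit a stable partition. We derive this directly from the axiom, by comparing a hypothetical cycle of coalitions with one allocation for their union. Continuity, limits and consistency play no role. The argument needs the axiom only when new agents actually arrive, and in that form the axiom is also necessary. If it is made to cover a fixed coalition too, as in the original formal definition, necessity fails, and we identify the missing condition.
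\end{abstract}

\section{Introduction}

Solidarity asks that people who face a common change of circumstances gain together or lose together. In the theory of fair allocation, it has been applied to changes in the population \citep{thomson1983} and to joint changes in the population and the resources \citep{chun1999,moreno2006}. In the latter form, it says that when newcomers join a group, no incumbent should gain while another loses, whatever happens to the group's endowment.

This ethical requirement has a consequence for coalition formation. Suppose that each coalition has an endowment, that one rule divides all the endowments, and that each agent prefers the coalitions that pay her more. The main theorem of \citet{alcalde2024} states that the rule satisfies solidarity exactly when these preferences are always \emph{non-circular}: no two agents rank two coalitions in opposite ways, and there is no \emph{ring} of coalitions, each improving on the previous one.\footnote{We follow the wording and numbering of the arXiv version of that paper.} Non-circularity, in turn, guarantees a stable partition.

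The substance of the theorem is that solidarity is sufficient. The original proof of this takes four lemmas, and passes through endowment monotonicity, consistency, continuity, a limit at infinity and the intermediate value theorem. We replace it with the following argument. Given a cycle of coalitions, record each agent's worst and best payoffs on it. Give the union of the cycle an endowment strictly between the sum of the worst payoffs and the sum of the best ones. Then somebody prefers a coalition of the cycle to the union. Solidarity carries this comparison around the cycle, so nobody gets more in the union than her worst payoff. But then the union has not distributed its whole endowment.

The converse needs a correction. \citet{alcalde2024} describe their axiom in terms of the arrival of new agents, and they prove necessity for that case. Their formal definition, however, also compares a coalition with itself at two endowments. Under that definition the converse is false, for any number of agents greater than one (Example \ref{ex:counter}). We prove sufficiency under both readings and necessity under the first. We also show that the two readings differ only by endowment monotonicity for two-agent coalitions.

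Our proof is closest to Lemma 4 of \citet{alcalde2024}, to which we owe the idea of adjusting the endowment of the union and passing a comparison around the ring. Our contribution is the choice of that endowment, which makes their three preceding lemmas unnecessary. Their theorem extends a result of \citet{gallo2018} for continuous, consistent and resource monotonic rationing rules (see also the corrigendum, \citealp{gallo2024}). \citet{galloklaus} build on that result to describe the structure of stable partitions. We know of no other proof of the general theorem.

An earlier antecedent is \citet{pycia2012}, who shows that pairwise alignment throughout a rich domain of preferences excludes cycles of every length. From him we take the device of regarding a disagreement between two agents as a cycle of length two. His alignment condition is stronger than the one that solidarity delivers, as it forbids one agent to be indifferent between two coalitions when another is not.

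Section 2 sets out the model. Section 3 states the theorem and compares the two proofs. Section 4 observes that the same argument covers restricted payoffs and some restricted families of coalitions, and Section 5 concludes. The Appendix contains the whole proof of the theorem, which relies on nothing but the definitions.

\section{Preliminaries}

\subsection{Sharing problems}

Fix a finite set $N$ of agents. A \textbf{coalition} is a non-empty subset of $N$. A \textbf{sharing problem} $(C,E)$ consists of a coalition $C$ and an endowment $E\in\mathbb{R}_+$. A \textbf{(sharing) rule} $F$ selects, for every such problem, payoffs $F(C,E)\in\mathbb{R}_+^C$ with $\sum_{i\in C}F_i(C,E)=E$.

We begin with the axiom as it is formally defined by \citet{alcalde2024}.

\textbf{Solidarity}: Whenever $C\subseteq C'$, $E,E'\in\mathbb{R}_+$ and $i,j\in C$,
\begin{equation}\label{eq:sol}
F_i(C,E)>F_i(C',E')\ \Rightarrow\ F_j(C,E)\geq F_j(C',E').
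\end{equation}

Its other reading is weaker, and we give it a name of its own.

\textbf{Arrival solidarity}: Implication \eqref{eq:sol} holds whenever $C\subsetneq C'$, $E,E'\in\mathbb{R}_+$ and $i,j\in C$.

The gap between the two is the following property.

\textbf{Bilateral endowment monotonicity}: If $|C|=2$ and $E<E'$, then $F_i(C,E)\leq F_i(C,E')$ for both $i\in C$.

The lemma below makes this precise. It is not used in the proof of Theorem \ref{thm:main}.\footnote{The step $z=(x_i,x_j)$ in its proof is the usual derivation of consistency from solidarity, as in Lemma 1 of \citet{alcalde2024}.}

\begin{lemma}\label{lem:readings}
Solidarity is equivalent to the conjunction of arrival solidarity and bilateral endowment monotonicity.
\end{lemma}

\begin{proof}
Solidarity clearly implies arrival solidarity. Moreover, if $E<E'$, some member of $C$ gets more in $(C,E')$ than in $(C,E)$, so under solidarity no member gets less.

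Conversely, let $F$ have both properties. Only the case $C=C'$ of \eqref{eq:sol} remains to be checked. Let $x=F(C,E)$ and $x'=F(C,E')$, and suppose that $x_i>x'_i$ and $x_j<x'_j$. Bilateral endowment monotonicity excludes $C=\{i,j\}$, so $\{i,j\}\subsetneq C$. Let $z=F(\{i,j\},x_i+x_j)$. By arrival solidarity, one of the vectors $z$ and $(x_i,x_j)$ is at least as large as the other in both coordinates. Their sums agree, so $z=(x_i,x_j)$. But then the problems $(\{i,j\},x_i+x_j)$ and $(C,E')$ violate arrival solidarity.
\end{proof}

\subsection{Coalition formation problems}

A \textbf{coalition formation problem} $\succsim$ gives each agent $i$ a complete and transitive preference $\succsim_i$ over the coalitions that contain her. A partition of $N$ is \textbf{stable} if no coalition is strictly preferred by all of its members to their own coalitions in the partition. The stable partitions form the \textbf{core}.

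The next three notions are those used by \citet{alcalde2024}, following \citet{gallo2018}. Subscripts in a list $(C_0,\ldots,C_{l-1})$ of coalitions are read modulo $l$.

\textbf{Weak pairwise alignment}: If $i,j\in C\cap C'$ and $C\succ_i C'$, then $C\succsim_j C'$.

\textbf{Ring}: A list $(C_0,\ldots,C_{l-1})$, with $l>2$, in which, for every $k$, all agents $j\in C_k\cap C_{k+1}$ have $C_{k+1}\succsim_j C_k$ and at least one has $C_{k+1}\succ_j C_k$.

\textbf{Non-circularity}: Weak pairwise alignment holds and there is no ring.

The two parts of non-circularity can be handled at once. Say that agent $j$ \textbf{gains from $C$ to $C'$} if $j\in C\cap C'$ and $C'\succ_j C$. A \textbf{cycle} is a list $(C_0,\ldots,C_{l-1})$, with $l\geq 2$ and repetitions allowed, such that for every $k$ some agent gains from $C_k$ to $C_{k+1}$.\footnote{Unlike the cycles of \citet{pycia2012}, these require a strict gain at every step.} A failure of weak pairwise alignment is the same as a cycle of length two. Every ring is a cycle and, under weak pairwise alignment, every cycle is a ring. Hence, \emph{a problem is non-circular if and only if it has no cycle}.

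\section{Benchmark analysis}

A \textbf{profile of endowments} specifies an amount $E_C\in\mathbb{R}_+$ for each coalition $C$. Together with a rule $F$, it determines the \textbf{induced problem} $\succsim^F$, in which, for $i\in C\cap C'$,
$$C\succsim_i^F C'\iff F_i(C,E_C)\geq F_i(C',E_{C'}).$$

The following result, proved in the Appendix, is Theorem 1 of \citet{alcalde2024} with the inclusion in the axiom taken to be strict.

\begin{theorem}\label{thm:main}
A rule $F$ satisfies arrival solidarity if and only if $\succsim^F$ is non-circular for every profile of endowments. In particular, a rule that satisfies solidarity induces only non-circular problems.
\end{theorem}

Stability follows by the familiar construction of \citet{farrell1988} and \citet{banerjee2001}, which we recall for completeness.

\begin{corollary}\label{cor:core}
If $F$ satisfies arrival solidarity, then $\succsim^F$ has a stable partition for every profile of endowments.
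\end{corollary}

\begin{proof}
Every non-empty $R\subseteq N$ contains a coalition $T$ such that nobody gains from $T$ to another coalition inside $R$. Otherwise, successive gains would eventually close a cycle. Choose such a coalition $T_1$ for $N$, then $T_2$ for $N\setminus T_1$, and so on until $N$ is partitioned. Given any coalition $S$, let $T_r$ be the first of these that meets $S$. Then $S$ lies inside the set for which $T_r$ was chosen, so the agents in $S\cap T_r$ do not strictly prefer $S$ to $T_r$.
\end{proof}

Theorem \ref{thm:main} and Lemma \ref{lem:readings} together give the correct equivalence for the stronger reading of the axiom.

\begin{corollary}\label{cor:literal}
A rule satisfies solidarity if and only if it satisfies bilateral endowment monotonicity and induces only non-circular problems.
\end{corollary}

Let us compare the two proofs of sufficiency. \citet{alcalde2024} look for an endowment at which the union of a ring pays the members of one ring coalition \emph{exactly} what that coalition pays them. They first derive endowment monotonicity and consistency from solidarity, and continuity from monotonicity (their Lemma 1). They prove weak pairwise alignment separately (Lemma 2). They then find an agent whose payoff tends to infinity with the endowment, and obtain the exact match from the intermediate value theorem and consistency (Lemma 3). Only then do they go around the ring (Lemma 4).

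No exact match is needed. A cycle determines an open interval of endowments for its union, and each of them leads to a contradiction. Of the steps above, we keep only the passage around the cycle, and alignment comes with it as the case $l=2$.

Our first example shows that bilateral endowment monotonicity cannot be removed from Corollary \ref{cor:literal}. The underlying reason is that an induced problem never compares a coalition with itself at two different endowments.

\begin{example}\label{ex:counter}
Let $N=\{1,\ldots,n\}$ with $n\geq 2$. Let $F$ award the whole endowment to the member with the largest index, with the single exception $F(\{1,2\},1)=(1,0)$. As $F(\{1,2\},2)=(0,2)$, this rule violates solidarity.

It does satisfy arrival solidarity. Let $C\subsetneq C'$. If $|C|=1$, then \eqref{eq:sol} is trivial. Otherwise, $h=\max C'$ is at least $3$, and $h$ receives everything in $C'$. If $h\notin C$, all members of $C$ get zero in $C'$, so \eqref{eq:sol} holds. If $h\in C$, she receives everything in $C$ as well. Hers is then the only payoff that can change, and \eqref{eq:sol} holds again.

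By Theorem \ref{thm:main}, every problem induced by $F$ is non-circular. Thus, the ``if'' part of Theorem 1 in \citet{alcalde2024} fails when the axiom includes the case $C=C'$.
\end{example}

Our second example runs the proof on a ring taken from Example 5 of that paper.

\begin{example}\label{ex:ring}
Let $N=\{1,2,3\}$, and suppose that the pairs divide $9$ units as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\{1,2\}$ & $\{2,3\}$ & $\{1,3\}$\\ \hline
Agent $1$ & $6$ & -- & $3$\\
Agent $2$ & $3$ & $6$ & --\\
Agent $3$ & -- & $3$ & $6$\\ \hline
\end{tabular}
\end{center}
The worst payoffs add up to $9$ and the best ones to $18$, so consider $y=F(N,12)$. Some agent gets less than $6$, and by symmetry we may suppose that $y_1<6$. Arrival solidarity, applied to $\{1,2\}$ and $N$, forces $y_2\leq 3$. Applied to $\{2,3\}$ and $N$, it then forces $y_3\leq 3$, and applied to $\{1,3\}$ and $N$, it forces $y_1\leq 3$. At most $9$ of the $12$ units are distributed. Hence, no rule that satisfies arrival solidarity yields this table.
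\end{example}

\section{Applications and related work}

Apart from the problems on the cycle, the proof of sufficiency consults the rule at a single sharing problem. It therefore applies on any domain in which a suitable problem is available. We give two instances. In each, rules, axioms and profiles refer only to the sharing problems in the domain.

\subsection*{Rationing, surplus sharing and indivisible units}

Suppose that the payoff of agent $i$ must lie in a given non-empty set $X_i\subseteq\mathbb{R}_+$. The domain consists of the \textbf{feasible} problems: those $(C,E)$ for which $E=\sum_{i\in C}x_i$ for some $x\in\prod_{i\in C}X_i$.

\begin{corollary}\label{cor:payoffs}
Theorem \ref{thm:main} and Corollary \ref{cor:core} hold on this domain, whatever the sets $X_i$.
\end{corollary}

\begin{proof}
We only need a feasible choice of $E_U$ in the proof of Lemma \ref{lem:suff}, whose notation we use. No agent can gain at every step of a cycle, so at least two agents have $m_i<M_i$. If $j$ is one of them, then $E_U=M_j+\sum_{i\in U\setminus\{j\}}m_i$ is feasible and satisfies \eqref{eq:between}.
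\end{proof}

Given claims $d_i$, the sets $X_i=[0,d_i]$ yield rationing problems \citep{oneill1982}, and the sets $X_i=[d_i,\infty)$ yield surplus sharing problems \citep{moulin1987}. \citet{alcalde2024} remark, without giving details, that their proof can be adapted to these two cases. Taking $X_i=\{0,1,2,\ldots\}$ covers indivisible units.

\subsection*{Permissible coalitions}

Suppose instead that only the coalitions in a family $\mathcal{K}$, containing all singletons, may form or block. The family is \textbf{union stable} \citep{algaba2000} if the union of any two intersecting members of $\mathcal{K}$ is in $\mathcal{K}$. The connected sets of a communication graph \citep{myerson1977} are an example.

\begin{corollary}\label{cor:permissible}
If $\mathcal{K}$ is union stable, then Theorem \ref{thm:main} and Corollary \ref{cor:core} hold for rules defined only for the coalitions in $\mathcal{K}$.
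\end{corollary}

\begin{proof}
Consecutive coalitions of a cycle intersect. Adding them one at a time shows that their union is in $\mathcal{K}$, so the Appendix applies unchanged. In the proof of Corollary \ref{cor:core}, the singletons ensure that every non-empty $R$ contains a permissible coalition.
\end{proof}

\citet{alcalde2024} allow any family containing the singletons, but ask for a rule that satisfies solidarity on all coalitions. Corollary \ref{cor:permissible} needs no such extension of the rule. Their Example 5, in which the three pairs of Example \ref{ex:ring} are permissible and their union is not, shows that some condition on $\mathcal{K}$ is then indispensable.

\section{Concluding Remarks}

Solidarity excludes cycles for an accounting reason. The union of a cycle would have to pay everybody at least her best payoff on the cycle, or everybody at most her worst, and an intermediate endowment permits neither. This uses the axiom only for the actual arrival of agents, which is also all that non-circularity implies in return. The correction to the converse leaves intact the conclusion of \citet{alcalde2024} that solidarity guarantees stability.

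\section*{Appendix: Proof of Theorem \ref{thm:main}}

Recall from Section 2.2 that non-circularity is the absence of cycles. Sufficiency is therefore the following lemma.

\begin{lemma}\label{lem:suff}
If $F$ satisfies arrival solidarity, then no problem induced by $F$ has a cycle.
\end{lemma}

\begin{proof}
Suppose that $(C_0,\ldots,C_{l-1})$ is a cycle for some profile of endowments. Let $U=\bigcup_k C_k$ and $x^k=F(C_k,E_{C_k})$. For $i\in U$, let $m_i$ and $M_i$ be the smallest and the largest of the payoffs $x_i^k$ with $i\in C_k$. We may assume that
\begin{equation}\label{eq:between}
\sum_{i\in U}m_i<E_U<\sum_{i\in U}M_i.
\end{equation}
Indeed, $m_i<M_i$ for any agent who gains along the cycle. So, if $U$ is not on the cycle, we can reset $E_U$ to satisfy \eqref{eq:between} without affecting the cycle. If $U=C_k$, then \eqref{eq:between} already holds: add up the inequalities $m_i\leq x_i^k\leq M_i$, of which the first is strict for an agent who gains from $C_{k-1}$ to $C_k$, and the second for one who gains from $C_k$ to $C_{k+1}$.

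Let $y=F(U,E_U)$, and call $C_k$ \emph{high} if $x_i^k>y_i$ for some $i\in C_k$. A high coalition cannot be $U$ itself, so arrival solidarity gives
\begin{equation}\label{eq:high}
x_j^k\geq y_j\quad\text{for every high $C_k$ and every $j\in C_k$.}
\end{equation}
If $C_k$ is high, then so is $C_{k+1}$, because an agent $j$ who gains from $C_k$ to $C_{k+1}$ has $x_j^{k+1}>x_j^k\geq y_j$.

By the right inequality in \eqref{eq:between}, $y_i<M_i$ for some $i$. Thus, some coalition of the cycle is high, and therefore all of them are. Now \eqref{eq:high} gives $m_j\geq y_j$ for every $j\in U$, and adding up contradicts the left inequality in \eqref{eq:between}.
\end{proof}

Necessity is immediate, and is argued as in Lemma 5 of \citet{alcalde2024}.

\begin{lemma}\label{lem:nec}
If $F$ violates arrival solidarity, then some problem induced by $F$ has a cycle.
\end{lemma}

\begin{proof}
There are $C\subsetneq C'$, endowments $E,E'$ and agents $i,j\in C$ with $F_i(C,E)>F_i(C',E')$ and $F_j(C,E)<F_j(C',E')$. Since $C\neq C'$, some profile has $E_C=E$ and $E_{C'}=E'$. At that profile, $(C,C')$ is a cycle.
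\end{proof}

\end{document}
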